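# Superpolynomially robust quantum many-body scars in lattice gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear gauge protection of strength $V$ restores quantum many-body scars in small, faulty gauge-theory simulators. Its analytic guarantee lasts for a time linear in $V$, weakens with system size, and does not cover gauge-invariant errors. We prove that a periodic drive of single-body fields, bounded by $V$, removes all three restrictions in the $\mathrm U(1)$ quantum link model and the $\mathbb Z_2$ lattice gauge theory. Every unknown, static, finite-range error is eliminated, except for a shift of the matter–gauge couplings themselves. Local observables then follow the scarred dynamics stroboscopically up to times $\exp(c\ln^2V)$, uniformly in system size. So does the fidelity, on chains of superpolynomial length. If the faulty Hamiltonian has a chiral symmetry, the lifetime rises to $\exp(e^{c\sqrt{\ln V}})$. The corrections take up a vanishing fraction of the run time, and no instantaneous pulses or backward evolution are assumed.

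## 1 Introduction

An isolated interacting quantum system usually forgets its initial state. Quantum many-body scars are an exception: a few atypical eigenstates support long-lived revivals in an otherwise thermalizing model [1,2]. They occur in the $\mathrm U(1)$ quantum link model (QLM) [3,4] and in the $\mathbb Z_2$ lattice gauge theory (LGT) [5,6]. They are also fragile, and general bounds guarantee their survival only for a power of the inverse perturbation strength [7,8].

Halimeh, Barbiero, Hauke, Grusdt and Bohrdt [9] showed numerically, on $L=12$ sites, that terms linear in the gauge generators or pseudogenerators restore scarring in both models. Their Zeno argument holds up to times $\propto V/L^2$. The gauge-invariant part of the error survives, and so their main $\mathbb Z_2$ example is restored only qualitatively.

Gauss's law itself can be protected for longer. Compliant sequences and quadratic penalties yield a *renormalized* gauge theory for exponentially long times [10,11]. Stark protection [12] and pulsed schemes [13,14] are further options, and recursive pulse sequences preserve global symmetries for quasipolynomial times [15]. A scar, however, depends on the Hamiltonian within the gauge sector, so the renormalization is itself an error. For the unrenormalized dynamics, the size-independent guarantee of Ref. [11] ends at times $\propto\sqrt V$.

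Hamiltonian engineering can cancel unknown interactions with single-qubit pulses [16,17]. The closest result is that of Kim and Marvian [18], who reach any fixed order with finite-width pulses. From fourth order on, they need backward evolution, whose synthesis costs exponentially many pulses in the number of qubits. Their alternative combines separate runs and gives only expectation values. Product formulas of length polynomial in the order are also known [19], but they too use backward steps.

In this work, we synthesize backward evolution at a cost independent of system size, and show that it need only be used rarely. This lets the order of cancellation grow with $V$ without slowing the simulation, which gives superpolynomial scar lifetimes. The construction borrows Eulerian cycles [20], pulse stretching [21], recursive refocusing [22] and weighted Pauli averages [17]. Doubling an order by matching moments has a combinatorial precedent in Ref. [23].

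Section 2 states the main theorem and applies it to the $\mathrm U(1)$ QLM. Section 3 treats the $\mathbb Z_2$ LGT, and Sec. 4 concludes. Appendix A proves the theorem.

## 2 $\mathrm U(1)$ quantum link model

On an open chain, the model and its gauge generators are

$$
H_0=J\sum_{j=1}^{L-1}K_j+\frac\mu2\sum_{j=1}^L\sigma^z_j,\qquad K_j=\sigma_j^-s^+_{j,j+1}\sigma^-_{j+1}+\text{H.c.},
\tag{1}
$$

$$
G_j=(-1)^j\big(n_j+s^z_{j-1,j}+s^z_{j,j+1}\big),\qquad 1<j<L,
$$

with $n_j=(1+\sigma^z_j)/2$. The simulator realizes $H=H_0+\lambda H_1$. Reference [9] takes

$$
H_1=\sum_j\big(\sigma^-_j\sigma^-_{j+1}+\sigma^+_j\sigma^+_{j+1}+s^x_{j,j+1}\big)
\tag{2}
$$

and adds the staggered term $V\sum_j(-1)^jG_j$.

Second-order perturbation theory shows what limits this scheme. In the bulk, and up to a constant, it generates

$$
\frac{\lambda^2}{2V}\sum_j\Big[2n_j+\tfrac12s^z_{j,j+1}+\big(\sigma^+_{j-1}\sigma^z_j\sigma^-_{j+1}+\text{H.c.}\big)\Big].
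\tag{3}
$$

The last term breaks Gauss's law. The first two respect it but detune the quench. Both kinds must be cancelled, together with their higher-order analogues.

We regard sites and links as one chain of $N=2L-1$ qubits and use the following terms.

- A Hamiltonian has *range* $r$ and *strength* $\Lambda$ if it equals $\sum_xH^{(x)}$, where $H^{(x)}$ is traceless, acts on qubits $x,\dots,x+r-1$, and has norm at most $\Lambda$.
- For a traceless single-body operator $F=\sum_xf_x$, we write $|F|=\max_x\|f_x\|$.
- A *rotation* is a tensor product of single-qubit unitaries.
- An *average* of $d$ rotations is a map $\Phi(H)=\sum_{\alpha=1}^d\omega_\alpha u_\alpha^\dagger Hu_\alpha$, with $\omega_\alpha\ge0$ and $\sum_\alpha\omega_\alpha=1$.

Global phases of unitaries are ignored throughout.

**Theorem.** For each $r$ and $d$ there are constants $c,C,v_0>0$ with the following property. Let $\Phi$ be an average of $d$ rotations, and let $D$ be single-body with $|D|\le\Lambda$. Let $v=V/\Lambda\ge v_0$ and $v^{-1/2}\le\Lambda T\le2v^{-1/2}$.

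(i) There are a $T$-periodic single-body drive with $|H_{\rm c}(t)|\le V$ and a number $\kappa\in[1-C/\ln v,\,1]$, independent of $T$, such that the following holds for **every** $H$ of range $r$ and strength $\Lambda$. Put

$$
H_*=\Phi(H)+D .
$$

At all multiples $t$ of $T$, the propagator $U(t)$ of $H+H_{\rm c}(t)$ satisfies

$$
\big\|U(t)-e^{-i\kappa tH_*}\big\|\le\varepsilon N\Lambda t,
\tag{4}
$$

$$
\big\|U(t)^\dagger OU(t)-e^{i\kappa tH_*}Oe^{-i\kappa tH_*}\big\|\le C_O\,\varepsilon\,\Lambda t\,(1+\Lambda t).
\tag{5}
$$

Here $O$ is any local observable, $C_O$ is independent of $N$, $V$ and $t$, and

$$
\varepsilon=\exp(-c\ln^2v).
$$

(ii) Let a Pauli string $\Gamma$ and a single-body operator $B_0$ with $|B_0|\le\Lambda$ be given. For those $H$ with the chiral symmetry $\Gamma(H-B_0)\Gamma=-(H-B_0)$, there is a drive for which the same statements hold with

$$
\varepsilon=\exp\big(-e^{c\sqrt{\ln v}}\big).
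$$

Up to the time

$$
t_*=\varepsilon^{-1/3}/\Lambda,
\tag{6}
$$

local observables therefore deviate from the $H_*$ dynamics by $O(\varepsilon^{1/3})$ at every system size. For $N\le\varepsilon^{-1/3}$, the fidelity $\mathcal F(t)=|\langle\psi_0|U(t)|\psi_0\rangle|^2$ deviates by at most $2\varepsilon^{1/3}$. These bounds hold for every initial state, and $\lambda/J$ need not be small.

It remains to choose $\Phi$ and $D$. We take $r\ge3$, and $\Lambda$ large enough to bound $H$ and the single-body terms used below.

### 2.1 Resonant and detuned scarring

Let $D=0$, and let $\Phi$ average uniformly over the gauge transformations $\exp(\frac{i\pi}2\sum_jm_jG_j)$, with $m_j\in\{0,1,2,3\}$ of period $r$ in $j$. These are $4^r$ rotations.

A term of range $r$ changes at most $r$ consecutive charges, each by at most $3$. Every charge-changing component thus averages to zero, and

$$
H_*=H_0+\lambda\sum_{\mathbf g}\mathcal P_{\mathbf g}H_1\mathcal P_{\mathbf g},
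\tag{7}
$$

where $\mathcal P_{\mathbf g}$ projects onto a gauge sector. In the target sector this is the Zeno Hamiltonian of Ref. [9], now valid up to $t_*$.

For the error (2), $H_*=H_0$. Both the resonant quench (the vacuum at $\mu=0$) and the detuned quench (the charge-proliferated state at $\mu=-0.84J$) then reproduce their ideal fidelity, electric flux and chiral condensate. Taking $O=G_j^2$ shows that the stroboscopic gauge violation stays below every inverse power of $V$, compared with a plateau $\propto\lambda^2/V^2$ under static protection. For this error, the drive can be chosen to equal the staggered term during a fraction $\kappa$ of the time (Appendix A.4).

Part (ii) also applies to the error (2), provided the link field is known. Take

$$
\Gamma=\prod_{j\text{ odd}}\sigma_j^z,\qquad B_0=\frac\mu2\sum_j\sigma^z_j+\lambda\sum_js^x_{j,j+1}.
$$

Any unknown error that changes the parity of the odd-site occupation may be added without spoiling the chiral symmetry.

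### 2.2 Gauge-invariant errors

A different average also removes the second term of Eq. (7). In terms of Pauli matrices on site $j$, the link, and site $j+1$,

$$
K_j=\tfrac14(\mathsf{XXX}+\mathsf{YYX}-\mathsf{YXY}+\mathsf{XYY})=\frac1\nu\sum_{a=1}^\nu P_{ja}.
$$

Here $\nu=4$, and the signs are absorbed into the strings $P_{ja}$.

Let $q=\lfloor r/2\rfloor+1$. Let $\mathcal G$ be the Pauli group on $2q$ qubits, modulo phases, acting periodically on the chain. Each string $P$ defines a character through $gPg=\chi_P(g)P$. The $P_{ja}$ give $\nu q$ distinct nontrivial characters $\chi_i$, so the weights

$$
\omega_g=\frac1{|\mathcal G|}\Big[1+\frac1{\nu q}\sum_i\chi_i(g)\Big]
\tag{8}
$$

are nonnegative and sum to one.

The character of a string records its pattern folded modulo $2q$. Since $2q>r$, a nonidentity string of range $r$ has a nontrivial character, and this character is one of the $\chi_i$ only if the string is some $\pm P_{ja}$. By orthogonality of characters, the average (8) multiplies each $P_{ja}$ by $1/(\nu q)$ and annihilates every other string in $H$.

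Follow this by the gauge average with period two, including $G_1$ and $G_L$ with their missing links omitted. Each $P_{ja}$ is a combination of eight monomials in raising and lowering operators. Only the two monomials in $K_j$ are neutral, and $P_{ja}$ averages to $K_j$. The composite average is therefore

$$
\Phi(H)=\frac1{\nu q}\sum_jJ_jK_j,\qquad J_j=J+\lambda\frac{\operatorname{tr}(K_jH_1)}{\operatorname{tr}K_j^2}.
\tag{9}
$$

Choose $D$ to be the mass term divided by $\nu q$. For **any** error of range $r$, the operator $\nu qH_*$ is then the ideal Hamiltonian (1) with couplings $J_j$. The price is a constant slowdown $\nu q$, which equals $8$ for $r=3$.

If $H_1$ is orthogonal to all $K_j$, no trace of the error remains. If it is translation invariant, the only effect is a uniform shift $J\to J'$. For $J'\ne0$, this just rescales time in the resonant quench. In the detuned quench it can be absorbed into $\mu$, which the drive now sets.

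### 2.3 Effective Hamiltonian

A cycle that visits the frames $u_\alpha$ realizes $H_*$ to first order in its duration. Terms such as (3) are its higher-order errors.

Suppose that the error of a cycle starts at order $k$. Below order $2k$, the errors of successive cycles add linearly. Running the cycle $a$ times more slowly multiplies its leading error by $a^k$, but its duration only by $a$. The error of $M$ cycles can thus be undone by a few slow cycles and their inverses, in a time of order $M^{1/k}\ll M$.

The inverses must be built from forward evolution. This is affordable because errors below order $2k$ extend over at most $2kr$ qubits, however long the chain is.

## 3 $\mathbb Z_2$ lattice gauge theory

For hard-core bosons coupled to a $\mathbb Z_2$ gauge field,

$$
H_0=\sum_{j=1}^{L-1}\big(JK_j-h\sigma^x_{j,j+1}\big),\qquad K_j=b_j^\dagger\sigma^z_{j,j+1}b_{j+1}+\text{H.c.}
\tag{10}
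$$

The generators are $G_j=\sigma^x_{j-1,j}(-1)^{n_j}\sigma^x_{j,j+1}$, and we take $h>0$. Reference [9] uses two-body pseudogenerators against the error

$$
H_1=\sum_j\Big\{\big[b_j^\dagger b_{j+1}(\eta_1\sigma^+_{j,j+1}+\eta_2\sigma^-_{j,j+1})+\text{H.c.}\big]+(\eta_3n_j-\eta_4n_{j+1})\sigma^z_{j,j+1}\Big\}.
\tag{11}
$$

There, its gauge-invariant part changes the revivals even as $V\to\infty$.

Let $\Phi$ average over the four rotations generated by

$$
g_1=\prod_j\sigma^z_{j,j+1},\qquad g_2=\prod_j\sigma^x_{j,j+1}\prod_{j\text{ odd}}(-1)^{n_j}.
$$

Both commute with every $K_j$. The first reverses the sign of the $\eta_1$, $\eta_2$ and $h$ terms, and the second reverses that of the $\eta_3$ and $\eta_4$ terms. With $D=-h\sum_j\sigma^x_{j,j+1}$, we obtain $H_*=H_0$. The ideal dynamics is restored quantitatively, at speed $\kappa\to1$, with single-body fields and no knowledge of the $\eta_i$.

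For an arbitrary error, write $K_j=\frac12(\mathsf{XZX}+\mathsf{YZY})$ and apply Eq. (8) with $\nu=2$. Then average over $1$ and $\exp(\frac{i\pi}2\sum_jn_j)$, which exchanges the two strings. This gives Eq. (9) again. With $D=-\frac h{2q}\sum_j\sigma^x_{j,j+1}$, the operator $2qH_*$ is Eq. (10) with couplings $J_j$.

The scar tower of Ref. [5] survives even this remnant of the error, much as other towers survive disorder [24]. Let $|\Omega\rangle$ have no bosons and $\sigma^x=+1$ on every link, and define

$$
Q^\dagger=\sum_{j=1}^{L-1}(-1)^jJ_j\,b_j^\dagger\sigma^z_{j,j+1}b^\dagger_{j+1}.
\tag{12}
$$

The state $(Q^\dagger)^m|\Omega\rangle$ lies in the sector $G_j=+1$. It is a superposition of $m$ disjoint boson pairs, each joined by one flipped link.

A hop stretches one pair to sites $j$ and $j+2$, joined by two flipped links. The resulting configuration has exactly two predecessors, with that pair on $(j,j+1)$ or on $(j+1,j+2)$ and all other pairs unchanged. Their contributions sum to a multiple of

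$$
(-1)^jJ_jJ_{j+1}+(-1)^{j+1}J_{j+1}J_j=0 .
$$

Hence $\sum_jJ_jK_j$ annihilates the whole tower, and each pair costs the electric energy $2h$.

Every superposition of tower states therefore revives perfectly under $\kappa H_*$, with period $t_{\rm rev}=2q\pi/(\kappa h)$. The allowed interval for $T$ contains a divisor of $t_{\rm rev}$. With that choice, Eq. (4) gives

$$
\mathcal F(t)\ge1-(\varepsilon N\Lambda t)^2,\qquad t=t_{\rm rev},\,2t_{\rm rev},\dots
\tag{13}
$$

Thus, for every finite-range error, the driven $\mathbb Z_2$ LGT has a scar tower with superpolynomially many almost perfect revivals. When the $J_j$ are uniform, as for translation-invariant errors, it is the tower of the ideal model.

## 4 Conclusion

Bounded single-body fields make scarred dynamics in $\mathrm U(1)$ and $\mathbb Z_2$ gauge theories robust for times that exceed every power of the protection strength. The local bounds hold in the thermodynamic limit. The protection covers gauge-invariant errors, as well as the renormalization that the protection itself would otherwise induce.

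The result is asymptotic. The constants are not optimized, and we make no claim for the moderate values of $V$ simulated in Ref. [9]. We assume static coherent errors and accurately applied control fields. In the $\mathrm U(1)$ QLM, the drive reproduces the ideal revivals together with their intrinsic decay. It remains open whether a stretched-exponential lifetime is possible without slowing the simulation.

## A Supporting results

Below, $C$ denotes constants that depend only on $r$ and $d$ and may change from line to line.

In the chiral case, we apply the static field $-B_0$ and replace $H$ by $H-B_0$ and $D$ by $D+\Phi(B_0)$. This leaves $H_*$ unchanged and gives $\Gamma H\Gamma=-H$. In both cases, $H$ now has strength at most $2\Lambda$, and $|D|\le2\Lambda$.

### A.1 Pulse sequences and error amplification

A *sequence* $W$ of length $\ell=\ell(W)$ consists of piecewise constant single-body operators $F(s)$ and $B(s)$ on $[0,\ell]$, with $|F|\le1$ and $|B|\le2\Lambda$. Its propagator is

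$$
W(\tau)=\mathcal T\exp\Big(-i\int_0^\ell\big[F(s)+\tau\big(H+B(s)\big)\big]ds\Big).
$$

The control field $F/\tau+B$ realizes it in time $\ell\tau$. The operator $W(0)$ is a rotation, and $W$ is *closed* if $W(0)=1$.

Sequences can be concatenated. They can also be stretched by any $a\ge1$: the fields $F(s/a)/a$ and $B(s/a)$ give the propagator $W(a\tau)$ at length $a\ell$.

All sequences below are chosen independently of $H$. We write $W\equiv_kW'$ if the Taylor coefficients below $\tau^k$ agree for every admissible $H$.

Suppose that $W=u(1+E)$ with $E=\sum_{j\ge k}\tau^jE_j$ and $k\ge1$. Products of two such errors vanish modulo $\tau^{2k}$, so $E\equiv_{2k}\log(1+E)$. In the frame rotating with $F$, the Hamiltonian still has range $r$. The Magnus expansion then gives:

> **Locality.** For $j<2k$, $E_j$ is a sum of traceless operators, each acting on at most $jr$ consecutive qubits.

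We also need a Vandermonde estimate. Let $x_1,\dots,x_k\in[0,2]$ be equally spaced with spacing $1/k$. The absolute coefficients of the $i$th Lagrange polynomial sum to at most

$$
\frac{(3k)^{k-1}}{(i-1)!\,(k-i)!}\le(6e)^k\le17^k .
$$

Consequently,

$$
\sum_iy_ix_i^l=z_l\quad(0\le l<k)\qquad\Longrightarrow\qquad\max_i|y_i|\le17^k\max_l|z_l|.
\tag{A1}
$$

**Lemma 1.** Let $W=u(1+\sum_{j\ge k}\tau^jE_j)$, and let $W'\equiv_{2k}W^{-1}$ be a sequence. Let $w_k,\dots,w_{2k-1}$ be real, with $|w_j|\le w$ and $w\ge1$. Then there is a sequence $Z$ with

$$
Z\equiv_{2k}1+\sum_jw_j\tau^jE_j,\qquad\ell(Z)\le Ck\,w^{1/k}\big[\ell(W)+\ell(W')\big].
$$

*Proof.* Put $x_i=1+i/k$ and $a=11000\,w^{1/k}$, and take

$$
Z=\prod_{i=1}^kW'(ax_i\tau)\,W\big(a(x_i+\delta_i)\tau\big).
$$

By linearity, it suffices to solve $\sum_i[(x_i+\delta_i)^j-x_i^j]=w_ja^{-j}$ for $k\le j<2k$. Write these equations as

$$
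\sum_ix_i^{j-1}\delta_i=\frac{w_j}{ja^j}-e_j(\delta).
$$

The nonlinear remainder obeys $|e_j(\delta)|\le9^k\|\delta\|_\infty^2$ for $\|\delta\|_\infty\le1$.

Inverting the left side defines a continuous map $\delta\mapsto\tilde\delta$. Equation (A1), with $y_i=x_i^{k-1}\tilde\delta_i$, gives

$$
\|\tilde\delta\|_\infty\le17^k\big(wa^{-k}+9^k\|\delta\|^2_\infty\big).
$$

For $\|\delta\|_\infty\le\delta_0=153^{-k}/2$, each of the two contributions is at most $\delta_0/2$. Brouwer's theorem gives a fixed point. All stretching factors lie in $[1,3a]$, which proves the length bound. ∎

### A.2 Time reversal

**Lemma 2.** Let $n\ge2$ be a power of two.

(a) Every rotation $u$ has a sequence $P_u\equiv_nu$ of length at most $C^n$. Every closed $W$ with $\ell(W)\ge1$ has a sequence $W'\equiv_nW^{-1}$ with $\ell(W')\le C^n\ell(W)$.

(b) In the chiral case, one can achieve $\ell(W')\le\ell(W)+e^{C\ln^2n}$.

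*Proof of (a).* Suppose that every rotation has a sequence $P_u\equiv_ku$ of length at most $p_k$. A single pulse gives $p_1=\pi/2$.

We first invert any sequence $R\equiv_k1$ modulo $\tau^{2k}$. Let $\mathcal G$ be the Pauli group on $2kr$ qubits, modulo phases, acting periodically. Its size is $\mathfrak g=16^{kr}$.

Form a directed multigraph with vertex set $\mathcal G$. From each vertex $f$, draw an edge to $gf$ labelled $P_g$ for every $g\in\mathcal G$, and a loop labelled $R$. The graph is connected, and in-degrees equal out-degrees. It therefore has an Euler circuit that begins with the $R$ loop at the identity.

Run the sequences along this circuit. An edge with error $E$ that leaves $f$ contributes $f^\dagger Ef$ to the total error. Each label leaves each vertex exactly once, and $\sum_ff^\dagger E_jf=0$ for $j<2k$ by locality. The whole circuit is thus $\equiv_{2k}1$. Deleting its first edge gives

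$$
R'\equiv_{2k}R^{-1},\qquad\ell(R')\le\mathfrak g\,\ell(R)+\mathfrak g^2p_k .
\tag{A2}
$$

Apply this to $R=P_{u^\dagger}P_u$. Then $R'P_{u^\dagger}\equiv_{2k}P_u^{-1}$, with length at most $(\mathfrak g+1)^2p_k$. Lemma 1 with all $w_j=-1$ gives $Z$ such that $P_uZ\equiv_{2k}u$. Hence we may take $p_{2k}\le C^kp_k$, and $p_n\le C^n$.

For closed $W$, start with the empty sequence $W'_1$. Given $W'_k\equiv_kW^{-1}$, apply (A2) to $R=W'_kW$ and set $W'_{2k}=R'W'_k$. The lengths $\ell_k=\ell(W'_kW)$ obey

$$
\ell_{2k}\le(\mathfrak g+1)\ell_k+\mathfrak g^2p_k\le C^k\ell_k,
$$

where we used $\ell_k\ge1$. This proves (a).

*Proof of (b).* For any $W$, let $W^\sharp$ have the fields $-\Gamma F(\ell-s)\Gamma$ and $-\Gamma B(\ell-s)\Gamma$. Since $\Gamma H\Gamma=-H$, we have exactly

$$
W^\sharp=\Gamma W^{-1}\Gamma .
$$

Let $P=\Gamma(1+E)$ with $E=O(\tau^k)$. Then $P^\sharp\equiv_{2k}\Gamma(1-E)$, and

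$$
PP^\sharp P^\sharp\equiv_{2k}\Gamma\,(1+E-\Gamma E\Gamma-E)\equiv_{2k}P^{-1}.
$$

Lemma 1 therefore doubles the order of $P$ while multiplying its length by at most $Ck$. Starting from a single pulse, we reach $P\equiv_n\Gamma$ at length $e^{C\ln^2n}$. Now take $W'=PW^\sharp P$. ∎

### A.3 Doubling the order at small overhead

**Lemma 3.** Let $k\ge2$, and let $S\equiv_ke^{\tau X}$ have length $\ell$. Suppose that $S'\equiv_{2k}S^{-1}$ has length at most $\rho\ell$, with $\rho\ge1$. For any positive multiple $M$ of $k$, one can insert $k$ closed sequences into $S^M$ so that the result $\tilde S$ obeys

$$
\tilde S\equiv_{2k}e^{M\tau X},\qquad\ell(\tilde S)\le M\ell\,\big(1+Ck^3\rho M^{-1/2}\big).
$$

*Proof.* Write $S=e^{\tau X}(1+E(\tau))$, and let $\mathcal A=[\,\cdot\,,X]$. We first isolate the error in a sequence with no net evolution:

$$
R=S'(2\tau)S(\tau)^2\equiv_{2k}1+e^{\tau\mathcal A}E(\tau)+E(\tau)-E(2\tau).
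$$

Its inverse modulo $\tau^{2k}$ is $S'(\tau)^2S(2\tau)$. Both have length at most $4\rho\ell$. For $k\le j<2k$, the coefficients of $R$ are

$$
R_j=(2-2^j)E_j+\sum_{l=1}^{j-k}\frac{\mathcal A^lE_{j-l}}{l!}.
$$

Solving this triangular system gives $E_j=\sum_{l=0}^{j-k}\gamma_{jl}\mathcal A^lR_{j-l}$, with real numbers $\gamma_{jl}$ independent of $H$. Induction on $j$ gives $\sum_l|\gamma_{jl}|\le4$, because $[1+4(e-1)]/(2^j-2)<4$.

It follows that

$$
e^{-M\tau X}S^M\equiv_{2k}1+\sum_{m=0}^{M-1}e^{m\tau\mathcal A}E(\tau)\equiv_{2k}1+\sum_{j,l}\beta_{jl}\,\tau^{j+l}\mathcal A^lR_j .
$$

The last sum runs over $j\ge k$ and $l\ge0$ with $j+l<2k$, and

$$
|\beta_{jl}|\le4\sum_{l'=0}^l\frac{M^{l'+1}}{l'!}\le4eM^{l+1}.
$$

Set $\beta_{jl}=0$ for $j+l\ge2k$.

For $i=1,\dots,k$, insert a sequence $Z_i\equiv_{2k}1+\sum_jw_{ij}\tau^jR_j$ after $m_i=iM/k$ copies of $S$. It adds $e^{m_i\tau\mathcal A}\sum_jw_{ij}\tau^jR_j$ to the total error. That error vanishes modulo $\tau^{2k}$ if, for each $j$,

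$$
\sum_{i=1}^kw_{ij}\,(i/k)^l=-\,l!\,\beta_{jl}M^{-l}\qquad(0\le l<k).
$$

By (A1), the solution satisfies $|w_{ij}|\le(Ck)^kM$. Lemma 1, applied to $R$, realizes each $Z_i$ at length at most $Ck^2M^{1/k}\rho\ell$. Summing over $i$ and using $M^{1/k}\le M^{1/2}$ proves the claim. ∎

### A.4 Proof of the theorem

**Construction.** Fix a power of two $n\ge4$. Let $I_\alpha$ be the sequence with $F=0$, $B=u_\alpha Du_\alpha^\dagger$ and length $\omega_\alpha\theta_0$. With pulses $P_u\equiv_2u$ from Lemma 2,

$$
S_2=\prod_\alpha P_{u_\alpha^\dagger}I_\alpha P_{u_\alpha}\equiv_2e^{-i\tau\theta_0H_*}.
$$

Take $\theta_0=Cn^2$, so that $\ell(S_2)\le(1+n^{-2})\theta_0$. In the chiral case, enlarge $\theta_0$ to at least the additive constant in Lemma 2(b).

For the error (2), one may instead take $S_2$ to have $F=\sum_j(-1)^jG_j$, up to a constant, and a length $\theta_0\in2\pi\mathbb N$. One then sets $B=0$, or $B=B_0$ in the chiral case. This cycle is the static staggered protection, and it also averages $H_1$ to zero.

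Apply Lemma 3 for $k=2,4,\dots,n/2$. By Lemma 2, we may take $\rho=C^{2k}$ in general and $\rho=2$ in the chiral case. At each step, choose the least multiple $M$ of $k$ with $Ck^3\rho M^{-1/2}\le n^{-2}$. The result is a closed sequence $S\equiv_ne^{-i\tau\theta H_*}$ of length $\ell$, with

$$
1\ge\kappa:=\theta/\ell\ge(1+n^{-2})^{-\log_2n}\ge1-1/n .
$$

Multiplying the values of $M$ gives

$$
\ell\le C^n\quad\text{(general)},\qquad\ell\le e^{C\ln^2n}\quad\text{(chiral)}.
\tag{A3}
$$

Let $n$ be the largest power of two for which the relevant bound in (A3) is at most $\sqrt v/2$. For large $v$, this gives $n\ge c\ln v$ in general and $n\ge e^{c\sqrt{\ln v}}$ in the chiral case.

Set $\tau=T/\ell$ and repeat $S$ periodically. The control amplitude is at most $1/\tau+3\Lambda\le V/2+3\Lambda\le V$.

**Error over one period.** In the frame rotating with $F$,

$$
Y(\tau):=e^{i\tau\theta H_*}S(\tau)=\mathcal T\exp\Big(-i\tau\int_0^{\ell+\theta}\tilde H(s)\,ds\Big),
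$$

where $\tilde H(s)$ has range $r$ and strength $4\Lambda$. Let $Y_s$ be the part of this evolution after time $s$. Then

$$
i(\partial_\tau Y)Y^\dagger=\sum_x\int ds\;Y_s\tilde H^{(x)}(s)Y_s^\dagger=\sum_x\sum_{j\ge0}\tau^j\mathcal K_{xj}.
$$

Here $\mathcal K_{xj}$ is a time-ordered integral of $j$-fold nested commutators, supported within distance $(j+1)r$ of $x$.

Before the $i$th commutator, each summand acts on at most $ir$ consecutive qubits, so it meets at most $(i+1)r$ terms of $\tilde H$. Since $\ell+\theta\le2\ell$,

$$
\|\mathcal K_{xj}\|\le8\Lambda\ell\,(8r\Lambda)^j(j+1)!\,\frac{(2\ell)^j}{j!}\le(C\Lambda\ell)^{j+1}.
$$

Because $Y\equiv_n1$, we have $\sum_x\mathcal K_{xj}=0$ for $j<n-1$. Integrate the remaining series up to $\tau=T/\ell$. It converges geometrically for large $v$. For any $O$ on $m$ consecutive qubits, we obtain

$$
\|Y-1\|\le N(C\Lambda T)^n,\qquad\|[Y,O]\|\le m\|O\|(C\Lambda T)^n.
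\tag{A4}
$$

The second bound uses the fact that at most $m+2(j+1)r$ values of $x$ contribute at order $j$.

Since $\Lambda T\le2v^{-1/2}$ and $n\ge4$, for large $v$ we have

$$
(C\Lambda T)^n\le v^{-n/4}\Lambda T\le\varepsilon\Lambda T,
$$

with $\varepsilon$ as in part (i) or (ii) of the theorem.

**Many periods.** We have $U(T)=e^{-i\kappa TH_*}Y$. Telescoping over $t/T$ periods proves Eq. (4).

With $O(s)=e^{isH_*}Oe^{-isH_*}$, the same telescoping bounds the left side of Eq. (5) by

$$
\sum_{m=1}^{t/T}\big\|[Y,O(m\kappa T)]\big\|.
$$

By the Lieb–Robinson bound [25,26], for each $y\ge0$ the operator $O(s)$ lies within $C_Oe^{-y}$ of an operator supported within distance $C(\Lambda s+y)$ of the support of $O$. Write $O(s)$ as the telescoping sum of these approximations over $y=0,1,\dots$, and apply (A4) to each term. This gives

$$
\|[Y,O(s)]\|\le C_O(1+\Lambda s)\,\varepsilon\Lambda T .
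$$

Summing over the periods proves Eq. (5). ∎

## References

1. H. Bernien et al., Nature **551**, 579 (2017).
2. C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn and Z. Papić, Nat. Phys. **14**, 745 (2018).
3. F. M. Surace et al., Phys. Rev. X **10**, 021041 (2020).
4. G.-X. Su et al., Phys. Rev. Research **5**, 023010 (2023).
5. T. Iadecola and M. Schecter, Phys. Rev. B **101**, 024306 (2020).
6. A. S. Aramthottil et al., Phys. Rev. B **106**, L041101 (2022).
7. C.-J. Lin, A. Chandran and O. I. Motrunich, Phys. Rev. Research **2**, 033044 (2020).
8. M.-Y. Mao, Z. Sun and W.-L. You, arXiv:2602.21962.
9. J. C. Halimeh, L. Barbiero, P. Hauke, F. Grusdt and A. Bohrdt, *Robust quantum many-body scars in lattice gauge theories*, arXiv:2203.08828.
10. J. C. Halimeh, H. Lang, J. Mildenberger, Z. Jiang and P. Hauke, arXiv:2007.00668.
11. M. Van Damme, H. Lang, P. Hauke and J. C. Halimeh, arXiv:2104.07040.
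12. H. Lang, P. Hauke, J. Knolle, F. Grusdt and J. C. Halimeh, arXiv:2203.01338.
13. V. Kasper, T. V. Zache, F. Jendrzejewski, M. Lewenstein and E. Zohar, Phys. Rev. D **107**, 014506 (2023).
14. Z. Fu, W. Zheng, R. Moessner, M. Bukov and H. Zhao, arXiv:2604.11085.
15. K. Agarwal and I. Martin, Phys. Rev. Lett. **125**, 080602 (2020).
16. A. D. Bookatz, P. Wocjan and L. Viola, arXiv:1310.4153.
17. P. Baßler, M. Heinrich and M. Kliesch, arXiv:2410.19903.
18. L. Kim and M. Marvian, *Robust high-order quantum simulation using finite-width pulses*, arXiv:2603.15502.
19. K. Murota, J. W. Dai and B. Koczor, *Product formulae with exponentially improved overhead*, arXiv:2611.37887.
20. L. Viola and E. Knill, Phys. Rev. Lett. **90**, 037901 (2003).
21. K. Khodjasteh, D. A. Lidar and L. Viola, arXiv:0908.1526.
22. I. S. B. Sardharwalla, T. S. Cubitt, A. W. Harrow and N. Linden, arXiv:1602.07963.
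23. M. Dudík and L. J. Schulman, J. Combin. Theory Ser. A **103**, 337 (2003).
24. N. Shibata, N. Yoshioka and H. Katsura, Phys. Rev. Lett. **124**, 180604 (2020).
25. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
26. S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
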